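\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oR}{\overline{\R}}
\newcommand{\oC}{\overline{\C}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Oexp}{\mathcal{O}^{exp}}
\newcommand{\Ps}{\mathcal{P}_{\ast}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dA}{\,\mathrm{d}A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

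\begin{document}

\title[Vector-valued Fourier hyperfunctions]{A short construction of vector-valued Fourier hyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kruse's theorem that the Fourier hyperfunctions in one variable with values in a sequentially complete, strictly admissible locally convex space $E$ form a flabby sheaf, which can be described both by $E$-valued functionals and by boundary values. A single partition of unity on $[-\infty,\infty]+\ii\R$ replaces the cut-off constructions of the original proof, and only local completeness and admissibility are needed. We also derive admissibility from the surjectivity of the unweighted $E$-valued Laplace operator by an explicit series expansion. Kruse's characterisation by property $(PA)$ for ultrabornological PLS-spaces thereby becomes a consequence of the unweighted theory of Doma\'nski and Langenbruch.
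\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the main results of Kruse \cite[5.9 Theorem, 5.12 Theorem]{K} by short and elementary arguments. These results concern the complex locally convex Hausdorff spaces $E$ for which there is a flabby sheaf on $\oR=[-\infty,\infty]$ whose sections with support in a compact set $K$ are the elements of $L(\Ps(K),E)$. Here $\Ps(K)$ consists of the exponentially decreasing holomorphic germs near $K$.

For $E=\C$ such a sheaf was constructed by Kawai \cite{Kawai} (1970), who extended Sato's hyperfunctions \cite{Sato} to the points at infinity. Values in separable Hilbert spaces were treated by Ito and Nagamachi \cite{IN} (1975) and values in Fr\'echet spaces by Junker \cite{J} (1979). Beyond Fr\'echet spaces there is an obstruction, which Doma\'nski and Langenbruch \cite{DL} (2008) identified for ordinary hyperfunctions: an ultrabornological PLS-space admits a flabby sheaf of hyperfunctions exactly if it has property $(PA)$. Building on his thesis \cite{Kthesis}, Kruse \cite{K} (2019) obtained the same characterisation for Fourier hyperfunctions in one variable. He calls $E$ \emph{admissible} if the Cauchy--Riemann equation is solvable in slowly increasing $E$-valued functions outside every compact $K\subset\oR$, and \emph{strictly admissible} if it is also solvable without growth conditions on every open subset of $\C$. For sequentially complete, strictly admissible $E$ he constructs the sheaf from functionals and from boundary values, and shows that the two constructions agree.

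The construction in \cite{K} takes about thirty pages. The decomposition of functionals, the independence of the complex neighbourhood and the gluing of sections are three separate problems there, each with its own cut-off functions, estimates and case distinctions at $\pm\infty$. We treat slow increase as a local property on $\oC=\oR+\ii\R$, a space which has partitions of unity with bounded derivatives. All three problems then reduce to one Cousin problem (Lemma \ref{lem:glue}). Once $\oC\setminus\oR$ is added to the given cover, this problem is posed on a set $\oC\setminus K$, and admissibility is precisely what solves it. Strictness is never used, and local completeness suffices throughout (Theorem \ref{thm:main}).

Two further ingredients are imported in \cite{K} from \cite{K1,K2,K3}, namely a duality theorem and the admissibility of spaces with $(PA)$. We prove both. The known proof of the second goes through scalar solvability, nuclearity, $\eps$-products, property $(\Omega)$ of the weighted kernels and splitting theory; see \cite{DV,DVV} for recent work on these questions for other weights. We show instead that a locally complete space is admissible as soon as the Laplace operator is surjective on $\mathcal{C}^{\infty}(\R^{8},E)$ (Theorem \ref{thm:adm}). This criterion seems to be new. Apart from standard facts we quote only the results of \cite{DL} collected in Theorem \ref{thm:DL}. They enter only in the characterisation by $(PA)$, where \cite{K} relies on them as well. In particular, we offer no new proof of the necessity of $(PA)$ for ordinary hyperfunctions.

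The tools are classical. Sheaves of slowly increasing functions on $\oC$ go back to \cite{Kawai,J}. The proof of Lemma \ref{lem:glue} is the usual solution of the first Cousin problem \cite[Theorem 1.4.5]{H}, which \cite{K} applies on open subsets of $\C$, and the passage to flabbiness follows Sato's theory in one variable. The Gaussian Cauchy kernel is used for the duality in \cite{Mori,K3}. Section \ref{sect:adm} combines Mittag-Leffler's method and Runge's pole pushing with Vogt's idea of reducing vector-valued solvability to power series spaces (cf.\ \cite{Vogt}).

The paper is organised as follows. Section \ref{sect:not} introduces the function spaces and Section \ref{sect:dual} contains the duality. The criterion for admissibility is proved in Section \ref{sect:adm}. In Section \ref{sect:sheaf} we construct the sheaf (Theorem \ref{thm:main}) and deduce the characterisation by $(PA)$ (Theorem \ref{thm:PA}). The construction of the sheaf uses nothing from Section \ref{sect:adm} except Definition \ref{def:adm}.

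\section{Notation and Preliminaries}\label{sect:not}

Throughout, $E$ is a complex locally convex Hausdorff space which is \emph{locally complete}. This means that every closed disk $B\subset E$, i.e.\ every closed, bounded, absolutely convex set, is the unit ball of a Banach space $E_{B}$. Sequentially complete spaces have this property. A subset of $E$ is bounded if it is weakly bounded, and an $E$-valued function is smooth or holomorphic if it is weakly so (see \cite{BFJ}). Regularity, bounds and identities may therefore be checked for scalar functions, once the integrals and series involved exist in $E$.

We write $z=x+\ii y$, $\zeta=\xi+\ii\eta$, $\db=\frac12(\partial_{x}+\ii\partial_{y})$, and $\mathrm{d}A$ for the Lebesgue measure on $\C$. The space $\oC=\oR+\ii\R$ carries the product topology. It is locally compact and $\sigma$-compact. Closures, supports and neighbourhoods are taken in $\oC$, and a function \emph{on} $M\subset\oC$ is a function defined on $M\cap\C$. The topology is given by the metric $|\arctan x-\arctan\xi|+|y-\eta|\leq 2|z-\zeta|$. Hence, if $Q$ is a compact subset of an open set $U\subset\oC$, there is $r>0$ such that the closed Euclidean discs of radius $r$ with centre in $Q\cap\C$ all lie in one compact subset of $U$.

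\begin{defn}
An $E$-valued function $f$ is \emph{slowly increasing} on $M$ if $\e^{-\eps|x|}f$ is bounded on $M$ for every $\eps>0$. For open $U\subset\oC$ let $\tE(U)$ be the space of smooth $E$-valued functions on $U$ whose derivatives of all orders $\geq0$ are slowly increasing on each compact subset of $U$. Let $\tO(U)$ be the kernel of $\db$ in $\tE(U)$.
\end{defn}

These conditions are local, so $\tE$ and $\tO$ are sheaves on $\oC$. By Cauchy's inequality a holomorphic function lies in $\tO(U)$ as soon as it is itself slowly increasing on each compact subset of $U$. The restriction $\tE(U)\to\tE(U\setminus\oR)$ is injective by continuity, and we regard it as an inclusion.

For compact $K\subset\oR$ and $n\in\N$ let $V_{n}\subset\oC$ be the union of the discs $\{|z-s|<1/n\}$, $s\in K\cap\R$, and of those of the two boxes $\{\pm x>n,\ |y|<1/n\}$ for which $\pm\infty\in K$. The $V_{n}$ form a basis of neighbourhoods of $K$. So the compact sets
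\begin{equation}\label{eq:Q}
Q_{n}:=\{z\in\oC : |y|\leq n\}\setminus V_{n}
\end{equation}
increase, and the union of their interiors is $\oC\setminus K$. It follows that $\tE(\oC\setminus K)$ and $\tO(\oC\setminus K)$ are the spaces $\mathcal{E}^{exp}(\oC\setminus K,E)$ and $\Oexp(\oC\setminus K,E)$ of \cite[3.1 Definition]{K}.

A \emph{cut-off function} is a scalar $\chi\in\mathcal{C}^{\infty}(\C)$ such that $\chi=0$ for large $|y|$ and $\partial_{x}\chi=0$ for large $|x|$. Cut-off functions form an algebra. They have compact support in $\oC$ and bounded derivatives, so they act on $\tE$ by multiplication. Every neighbourhood of a point of $\oC$ contains the support of a cut-off function $\alpha(x)\beta(y)$ which equals $1$ near that point. Let an open set $U\subset\oC$ be covered by open subsets. By exhausting $U$ with compact sets we find such functions $\psi_{1},\psi_{2},\dots$, each supported in a member of the cover, such that the supports are locally finite in $U$ and some $\psi_{i}$ equals $1$ near any given point of $U$. Then the cut-off functions $\chi_{i}:=\psi_{i}\prod_{l<i}(1-\psi_{l})$ form a locally finite \emph{partition of unity} on $U$. A finite sum of them equals $1$ near a given compact subset of $U$.

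All $E$-valued integrals below have the form $\int\mu f\dA$, where $f\in\tE(\oC)$ has compact support and $\e^{\eps|x|}\mu\in L^{1}(\C)$ for some $\eps>0$. Such an integral exists in $E$. Indeed, if the closed disk $B$ contains the values of $\e^{-\eps|x|}\partial^{\beta}f$ for $|\beta|\leq1$, then $f$ is locally Lipschitz with values in $E_{B}$, and $\mu f$ is Bochner integrable there.

Finally, we set $G(z):=\e^{-z^{2}}/(\pi z)$. On every set on which $|y|$ and $1/|z|$ are bounded we have
\begin{equation}\label{eq:G}
|G(z)|\leq C\e^{-|x|}.
\end{equation}

\begin{prop}\label{prop:G}
If $f\in\tE(\oC)$ has compact support, then $G\ast f\in\tE(\oC)$ and $\db(G\ast f)=G\ast\db f=f$.
\end{prop}
\begin{proof}
Let $z$ vary in a horizontal strip. Only the $\zeta$ in another horizontal strip contribute to $(G\ast f)(z)=\int G(\zeta)f(z-\zeta)\dA(\zeta)$, and there $\e^{|\xi|}G(\zeta)$ is integrable. Since $\e^{\eps|x-\xi|}\leq\e^{\eps|x|}\e^{|\xi|}$ for $0<\eps\leq1$, we may differentiate under the integral sign, and all derivatives are slowly increasing on the strip. The identity $(G\ast\db f)(z)=f(z)$ is the Cauchy--Pompeiu formula for the rapidly decreasing function $\zeta\mapsto\e^{-(z-\zeta)^{2}}f(\zeta)$.
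\end{proof}

\section{Silva--K\"othe--Grothendieck duality}\label{sect:dual}

For open $V\subset\oC$ and $0<\eps\leq1$ let $\mathcal{O}_{\eps}(V)$ be the Banach space of scalar holomorphic functions $\varphi$ on $V$ with $\sup\e^{\eps|x|}|\varphi(z)|<\infty$. For compact $K\subset\oR$ we put
\[
\Ps(K):=\varinjlim_{V\supset K,\ \eps>0}\mathcal{O}_{\eps}(V),\qquad L_{K}:=L(\Ps(K),E),
\]
where $L$ stands for continuous linear maps. As the $V_{n}$ are cofinal, $\Ps(K)$ is the space of \cite[3.5 Proposition]{K}. We have $\Ps(\varnothing)=0$, and for $K\subset\R$ we obtain the space $\mathscr{A}(K)$ of real analytic germs on $K$.

\begin{thm}\label{thm:dual}
Let $K\subset\oR$ be compact. For $F\in\tO(\oC\setminus K)$ and $\varphi\in\mathcal{O}_{\eps}(V)$, $V\supset K$, set
\[
H_{K}(F)(\varphi):=\int F\varphi\,\db\chi\dA,
\]
where $\chi$ is a cut-off function with support in $V$ which equals $1$ near $K$. Then $H_{K}$ induces a linear bijection $\tO(\oC\setminus K)/\tO(\oC)\to L_{K}$. For $K\subset K'$ these bijections commute with the canonical maps on both sides.
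\end{thm}
\begin{proof}
(i) We have $\int\db g\dA=0$ for rapidly decreasing smooth $g$. Taking $g=(\chi-\chi')F\varphi$, we see that the integral does not depend on $\chi$. So it depends only on the germ of $\varphi$, and the last assertion follows. Taking $g=\chi F\varphi$, we see that it vanishes if $F\in\tO(\oC)$. Since $F$ is slowly increasing on $\supp\db\chi$, the map $H_{K}(F)$ is bounded on the unit ball of each $\mathcal{O}_{\eps}(V)$. Thus $H_{K}(F)\in L_{K}$.

(ii) Let $H_{K}(F)=0$ and let $\chi$ be a cut-off function which equals $1$ near $K$. By Proposition \ref{prop:G},
\[
g:=(1-\chi)F+G\ast(F\,\db\chi)\in\tO(\oC).
\]
For large $|y|$ the first summand is $F(z)$ and the second is $H_{K}(F)(G(z-\cdot))=0$. Hence $F=g$ by the identity theorem.

(iii) Let $T\in L_{K}$ and put $F(z):=T(G(\cdot-z))$ for $z\in\C\setminus K$. Let $Q\subset\oC\setminus K$ be compact and $W$ a relatively compact open neighbourhood of $K$ with $\overline{W}\cap Q=\varnothing$. By \eqref{eq:G},
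\begin{equation}\label{eq:norm}
\|G(\cdot-z)\|_{\mathcal{O}_{\eps}(W)}\leq C\e^{\eps|x|},\qquad z\in Q\cap\C,\ 0<\eps\leq1 .
\end{equation}
The map $z\mapsto G(\cdot-z)\in\mathcal{O}_{\eps}(W)$ is locally bounded and pointwise holomorphic on $\C\setminus\overline{W}$, hence holomorphic. Therefore $F\in\tO(\oC\setminus K)$. Given $\varphi$ and $\chi$ as in the theorem, we take $Q=\supp\db\chi$ and $W$ so small that $\chi=1$ on $W$. Proposition \ref{prop:G}, applied to $\chi\varphi$, gives
\[
\varphi=\int G(\cdot-z)\,\varphi(z)\,\db\chi(z)\dA(z)\quad\text{on }W.
\]
By \eqref{eq:norm} this is a Bochner integral in $\mathcal{O}_{\eps/2}(W)$. Applying $T$, we get $T(\varphi)=H_{K}(F)(\varphi)$.
\end{proof}

In particular, the canonical maps $L_{K}\to L_{K'}$ are injective, and we regard every $L_{K}$ as a subspace of $L_{\oR}$. By Stokes' theorem, $-2\ii H_{K}$ is the contour integral of \cite[Corollary 15]{K3} and \cite[3.6 Theorem]{K}. There $E$ is sequentially complete and the bijection is also shown to be topological, which we do not need.

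\section{Admissibility}\label{sect:adm}

\begin{defn}[{\cite[4.1 Definition]{K}}]\label{def:adm}
The space $E$ is \emph{admissible} if $\db$ maps $\tE(\oC\setminus K)$ onto itself for every compact $K\subset\oR$. It is \emph{strictly admissible} if, in addition, $\db$ maps $\mathcal{C}^{\infty}(U,E)$ onto itself for every open $U\subset\C$.
\end{defn}

We fix a compact set $K\subset\oR$ and the sets $Q_{n}$ from \eqref{eq:Q}. To solve $\db u=f$ we shall split $f$ into compactly supported pieces $f_{m}$ and add up the solutions $G\ast f_{m}$ after subtracting holomorphic corrections. The first two lemmas expand $G\ast f_{m}$ in a series, and the third produces the corrections from its coefficients.

\begin{lem}\label{lem:peak}
Let $m\in\N$. For every sufficiently large $n\geq m$ there are scalar holomorphic functions $h_{\zeta}$ on $\C\setminus K$, $\zeta\in\C\setminus(K\cup Q_{n})$, which are uniformly bounded on each $Q_{k}$ and satisfy $h_{\zeta}(\zeta)=1$ and $|h_{\zeta}|\leq\frac14$ on $Q_{m}$.
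\end{lem}
\begin{proof}
(i) For the points at infinity we use a variant of Newman's entire function \cite{Newman}. Let $\ell(t):=\log\log(\e+t)$ for $\re t\geq0$, so that $\re\ell(t)\to\infty$ and $\im\ell(t)\to0$ as $|t|\to\infty$. Put
\[
\Phi(z):=c\int_{0}^{\infty}\e^{t(z-\ell(t))}\,\mathrm{d}t
\]
with $c>0$ such that $\Phi(0)=1$. Then $\Phi$ is entire, $|\Phi(z)|\leq\Phi(x)$, and $\Phi(x)$ decreases to $0$ as $x\to-\infty$. Fix $z$ with $y>0$. For large $t=\sigma+\ii\tau$ in the first quadrant the integrand has modulus at most $\e^{-\sigma-\tau y/2}$. Turning the path to the imaginary axis, we find
\[
|\Phi(z)|\leq c\int_{0}^{\infty}\e^{-\tau(y-\im\ell(\ii\tau))}\,\mathrm{d}\tau .
\]
This bound is finite, is independent of $x$ and decreases to $0$ as $y\to\infty$. The lower half-plane is covered by $|\Phi(\overline{z})|=|\Phi(z)|$.

(ii) Each $\zeta$ falls under at least one of the following cases, and we choose one:
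\[
h_{\zeta}(z):=\begin{cases}
\e^{\mp\ii(z-\zeta)}, & \pm\eta>n,\\
(\zeta-s)/(z-s), & s\in K\cap\R,\ |\zeta-s|<1/n,\\
\Phi(\pm\lambda(z-\xi))/\Phi(\pm\ii\lambda\eta), & \pm\infty\in K,\ \pm\xi>n,\ |\eta|<1/n.
\end{cases}
\]
On $Q_{k}$ the first two functions are bounded by $\e^{k-n}$ and $k/n$. In the third case, for $z\in Q_{k}$, the point $\pm\lambda(z-\xi)$ has real part at most $\lambda(k-n)$ or imaginary part of modulus at least $\lambda/k$. By (i) the numerators are thus uniformly bounded on $Q_{k}$. If we choose first $\lambda>0$ and then $n$ large, they have modulus at most $\frac18$ on $Q_{m}$, and the denominators have modulus at least $\frac12$.
\end{proof}

Below, $j$ runs through $\N_{0}^{3}$ and $|j|$ is the sum of its entries.

\begin{lem}\label{lem:exp}
Let $m$ and $n$ be as in Lemma \ref{lem:peak} and let $f\in\tE(\oC)$ have compact support $S$ disjoint from $K\cup Q_{n}$. Then there are a bounded family $(c_{j})$ in $E$, scalar holomorphic functions $\phi_{j}$ on $\C\setminus K$ and constants $\eps>0$, $C_{k}\geq1$ such that $|\phi_{j}|\leq C_{k}^{1+|j|}$ on each $Q_{k}$ and
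\[
G\ast f=\sum_{j}\phi_{j}c_{j},\qquad \sum_{j}\e^{\eps|j|}|\phi_{j}|\leq2^{-m}\e^{|x|/m}\qquad\text{on }Q_{m}.
\]
\end{lem}
\begin{proof}
Choose $0<r\leq1$ such that the closed discs of radius $2r$ with centre in $S\cap\C$ lie in one compact set disjoint from $K\cup Q_{m}$. Put $\rho:=r/5$ and $g_{b}:=\rho^{b}G^{(b)}/b!$. By \eqref{eq:G} and Cauchy's inequality, on each horizontal strip
\begin{equation}\label{eq:gb}
|g_{b}(z)|\leq C\,5^{-b}\e^{-|x|}\qquad\text{for }|z|\geq2r,\ b\in\N_{0}.
\end{equation}
Tile a horizontal strip containing $S\cap\C$ with squares $D_{0},D_{1},\dots$ of diameter $\rho$, numbered from the imaginary axis outwards. Then $\delta p-1\leq|\xi|\leq p+1$ on $D_{p}$ for some $\delta>0$. Let $j=(p,a,b)$. If $D_{p}$ misses $S$, set $c_{j}:=0$ and $\phi_{j}:=0$. Otherwise pick $\zeta_{p}=\xi_{p}+\ii\eta_{p}\in D_{p}\cap S$, write $h_{p}:=h_{\zeta_{p}}$ and set
\begin{align*}
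c_{j}&:=\e^{-|\xi_{p}|/(2m)}\int_{D_{p}}\Bigl(\frac{\zeta_{p}-\zeta}{\rho}\Bigr)^{b}f(\zeta)\dA(\zeta),\\
\phi_{j}(z)&:=\e^{|\xi_{p}|/(2m)}\binom{a+b}{a}h_{p}(z)^{a}\bigl(1-h_{p}(z)\bigr)^{b+1}g_{b}(z-\zeta_{p}).
\end{align*}
The $c_{j}$ are bounded because $f$ is slowly increasing. The factor $(1-h_{p})^{b+1}$ cancels the pole at $\zeta_{p}$, so $\phi_{j}$ is holomorphic on $\C\setminus K$.

Let $k$ be so large that $Q_{k}$ contains the discs above. A bound $|\phi_{j}(z)|\leq C_{k}^{1+|j|}$ on $Q_{k}$ follows from \eqref{eq:gb} for $|z-\zeta_{p}|\geq2r$, and then from the maximum principle for $|z-\zeta_{p}|<2r$.

On $Q_{m}$ we have $|h_{p}|\leq\frac14$ and $|z-\zeta_{p}|\geq2r$. Hence
\[
|\phi_{j}(z)|\leq C\,2^{a+b}\,4^{-a}\bigl(\tfrac54\bigr)^{b+1}5^{-b}\,\e^{|\xi_{p}|/(2m)-|x-\xi_{p}|}
\leq 2C\,2^{-a-b}\,\e^{-|\xi_{p}|/(2m)}\,\e^{|x|/m}.
\]
So $\sum_{j}\e^{\eps|j|}|\phi_{j}|\leq C'\e^{|x|/m}$ on $Q_{m}$ for small $\eps$, and $\sum_{j}\phi_{j}(z)c_{j}$ may be summed in any order there. We sum over $a$ using $\sum_{a}\binom{a+b}{a}h^{a}=(1-h)^{-b-1}$. The sum over $b$ is then $\int_{D_{p}}G(z-\zeta)f(\zeta)\dA(\zeta)$ by Taylor's formula, and the sum over $p$ is $(G\ast f)(z)$. Moving a constant factor from the $\phi_{j}$ to the $c_{j}$, we obtain $C'=2^{-m}$.
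\end{proof}

\begin{lem}\label{lem:split}
Let the Laplace operator $\Delta$ be surjective on $\mathcal{C}^{\infty}(\R^{8},E)$. For each $m\in\N$ let $\eps_{m}>0$ and let $(c_{m,j})_{j}$ be bounded in $E$. Then we can write $c_{m,j}=v_{m,j}+w_{m,j}$ such that
\begin{enumerate}
\item[a)] the whole family $(\e^{-\eps_{m}|j|}v_{m,j})_{m,j}$ is bounded,
\item[b)] $(R^{|j|}w_{m,j})_{j}$ is bounded for every $m$ and every $R\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof $z\in\C^{4}=\R^{8}$. For $\gamma\in\N_{0}^{4}$ and smooth $g$ let $\tau_{\gamma}(g):=\partial_{z}^{\gamma}g(0)/\gamma!$, with the Wirtinger derivatives $\partial_{z}$. Scalar harmonic functions satisfy $|\partial^{\beta}g(0)|\leq(8|\beta|/\rho)^{|\beta|}\sup_{|z|\leq\rho}|g|$ by \cite[Theorem 2.10]{GT}. As $|\gamma|^{|\gamma|}\leq(4\e)^{|\gamma|}\gamma!$ and $32\e<100$, it follows for $E$-valued $g$ and $N\in\N$ that
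\begin{equation}\label{eq:harm}
(N^{|\gamma|}\tau_{\gamma}(g))_{\gamma}\text{ is bounded if }\Delta g=0\text{ for }|z|<100N.
\end{equation}

Put $R_{m}:=200m$ and choose $M_{m}\in\N$ with $\e^{\eps_{m}M_{m}}\geq R_{m}$. Assign distinct numbers $l(m,r)\in\N$ to the pairs $(m,r)$ with $r\in\{0,\dots,M_{m}-1\}^{3}$. Given $(m,j)$, divide with remainder, $j=M_{m}q+r$, and set $\gamma(m,j):=(l(m,r),q)\in\N_{0}^{4}$. This map is injective. Only finitely many $l$ belong to each $m$, so
\[
g_{m}(z):=\sum_{j}R_{m}^{-|q|}z^{\gamma(m,j)}c_{m,j}
\]
is holomorphic, and hence harmonic, for $|z|<R_{m}$. Take a test function $\theta_{m}$ on this ball which equals $1$ for $|z|\leq100m$. The sum $\sum_{m}\Delta(\theta_{m}g_{m})$ is locally finite, so it equals $\Delta u$ for some $u\in\mathcal{C}^{\infty}(\R^{8},E)$. Then $u_{N}:=u-\sum_{m<N}\theta_{m}g_{m}$ is harmonic for $|z|<100N$. We define
\[
v_{m,j}:=R_{m}^{|q|}\,\tau_{\gamma(m,j)}(u),\qquad w_{m,j}:=c_{m,j}-v_{m,j}.
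\]
Since $R_{m}^{|q|}\leq\e^{\eps_{m}|j|}$, a) follows from \eqref{eq:harm} for $u_{1}=u$. For $N>m$ we have $\tau_{\gamma(m,j)}(u_{N})=-R_{m}^{-|q|}w_{m,j}$, so $((N/R_{m})^{|q|}w_{m,j})_{j}$ is bounded by \eqref{eq:harm}. This gives b), because $N$ is arbitrary and $|j|\leq M_{m}(|q|+3)$.
\end{proof}

\begin{thm}\label{thm:adm}
If $E$ is locally complete and $\Delta$ is surjective on $\mathcal{C}^{\infty}(\R^{8},E)$, then $E$ is admissible.
\end{thm}
\begin{proof}
Let $f\in\tE(\oC\setminus K)$. Choose increasing numbers $n(m)$ according to Lemma \ref{lem:peak}, and cut-off functions $\chi_{m}$ with support in $\oC\setminus K$ which equal $1$ near $Q_{n(m)}$. With $f_{m}:=(\chi_{m+1}-\chi_{m})f$ we have $f=\chi_{1}f+\sum_{m\geq1}f_{m}$. Lemma \ref{lem:exp}, applied to $f_{m}$, yields $c_{m,j}$, $\phi_{m,j}$ and $\eps_{m}$. We split $c_{m,j}=v_{m,j}+w_{m,j}$ by Lemma \ref{lem:split}.

By b) the series $\sum_{j}\phi_{m,j}w_{m,j}$ converges uniformly on each $Q_{k}$ and is bounded there. So it belongs to $\tO(\oC\setminus K)$, and
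\[
u_{m}:=G\ast f_{m}-\sum_{j}\phi_{m,j}w_{m,j}\in\tE(\oC\setminus K)
\]
satisfies $\db u_{m}=f_{m}$. Let $B$ be a closed disk containing the family in a). Then
\[
u_{m}(z)=\sum_{j}\phi_{m,j}(z)v_{m,j}\in2^{-m}\e^{|x|/m}B,\qquad z\in Q_{m}\cap\C .
\]
Thus $\sum_{m\geq k}u_{m}$ converges locally uniformly on $Q_{k}\cap\C$ and is holomorphic in the interior. It is slowly increasing on $Q_{k}$, because each term is and because the tail from any $k'\geq k$ on takes its values in $\e^{|x|/k'}B$. Hence $u:=G\ast(\chi_{1}f)+\sum_{m\geq1}u_{m}$ lies in $\tE(\oC\setminus K)$ and solves $\db u=f$.
\end{proof}

A PLS-space is a countable projective limit of DFS-spaces, so it is complete. Property $(PA)$ is defined in \cite[Section 4]{BD}. We use it only through the following results, which involve no growth conditions. Here and in Theorem \ref{thm:PA}, the identifications of spaces of sections are understood to respect the inclusions for $K\subset K'$, and elliptic operators have constant coefficients and positive order.

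\begin{thm}[{\cite[Corollary 3.9, Corollary 4.1, Theorem 8.9]{DL}}]\label{thm:DL}
Let $E$ be a complex ultrabornological PLS-space.
\begin{enumerate}
\item[a)] Let $d\geq2$, let $\varnothing\neq U\subset\R^{d}$ be open and let $P(D)$ be elliptic. Then $P(D)$ is surjective on $\mathcal{C}^{\infty}(U,E)$ if and only if $E$ has $(PA)$.
\item[b)] Suppose that some open set $\varnothing\neq\Omega\subset\R$ carries a flabby sheaf whose sections with support in $K$ are $L(\mathscr{A}(K),E)$ for every compact $K\subset\Omega$. Then $E$ has $(PA)$.
\end{enumerate}
\end{thm}

\section{Duality method and boundary values}\label{sect:sheaf}

We first recall the two constructions which are to be compared.

\begin{defn}[{\cite[5.1, 5.4 Definition]{K}}]\label{def:R}
For open $\Omega\subset\oR$ the space of \emph{$E$-valued Fourier hyperfunctions} on $\Omega$ is
\[
\mathcal{R}(\Omega,E):=L_{\overline{\Omega}}/L_{\overline{\Omega}\setminus\Omega}.
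\]
The restriction of $[T]$ to an open set $\Omega_{1}\subset\Omega$ is the class of any $T_{1}\in L_{\overline{\Omega}_{1}}$ with $T-T_{1}\in L_{\overline{\Omega}\setminus\Omega_{1}}$. We write $\mathcal{R}(E)$ for this family of spaces and maps.
\end{defn}

The existence and uniqueness of the class $[T_{1}]$ are part of Theorem \ref{thm:main}.

\begin{defn}[{\cite[5.6, 5.8 Definition]{K}}]\label{def:bv}
Let $U\subset\oC$ be open and $\Omega=U\cap\oR$. Let $T_{n}(U)$ be the set of all $z\in U\cap\C$ such that
\[
|y|<n,\quad \dist(z,\C\setminus U)>\tfrac1n,\quad x<n\ \text{ if }\infty\notin\Omega,\quad x>-n\ \text{ if }-\infty\notin\Omega,
\]
and let $S_{n}(U):=T_{n}(U)\cap\{|y|>1/n\}$. The space $\Oexp(U,E)$ consists of the holomorphic $E$-valued $f$ on $U$ for which $\e^{-|x|/n}f$ is bounded on $T_{n}(U)$ for every $n$. The space $\Oexp(U\setminus\oR,E)$ is defined in the same way with $U\setminus\oR$ and $S_{n}(U)$. The space of \emph{boundary values} on $\Omega$ is
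\[
bv(\Omega,E):=\Oexp(U\setminus\oR,E)/\Oexp(U,E).
\]
A class is restricted to $\Omega_{1}\subset\Omega$ by replacing $U$ with $U\cap(\Omega_{1}+\ii\R)$. We write $bv(E)$ for this family of spaces and maps.
\end{defn}

If $\Omega\subset\R$, then $T_{n}(U)$ is relatively compact in $U\cap\C$, and the growth conditions are void, as in \cite{K}. The independence of $U$ is shown in Lemma \ref{lem:model}. We shall identify both constructions with the presheaf
\[
\mathcal{G}(\Omega):=\tO(\oC\setminus\oR)/\tO(\widehat{\Omega}),\qquad \widehat{\Omega}:=(\oC\setminus\oR)\cup\Omega .
\]
Its numerator does not depend on $\Omega$, and its restrictions are the quotient maps. Admissibility is used only in the next lemma.

\begin{lem}\label{lem:glue}
Let $E$ be admissible. Let $U_{j}\subset\oC$, $j\in J$, be open and let $F_{j}\in\tO(U_{j}\setminus\oR)$ satisfy $F_{j}-F_{k}\in\tO(U_{j}\cap U_{k})$ for all $j,k\in J$. Then there is $F\in\tO(\oC\setminus\oR)$ with $F-F_{j}\in\tO(U_{j})$ for all $j\in J$.
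\end{lem}
\begin{proof}
Add the set $\oC\setminus\oR$ with the function $0$ to the family. The hypothesis is preserved, and now $U:=\bigcup_{j}U_{j}$ equals $\oC\setminus K$ for a compact $K\subset\oR$. Take a locally finite partition of unity $(\chi_{i})$ on $U$ by cut-off functions with $\supp\chi_{i}\subset U_{j(i)}$, and put $f:=\sum_{i}\chi_{i}F_{j(i)}\in\tE(\oC\setminus\oR)$. For every $j$,
\[
f-F_{j}=\sum_{i}\chi_{i}\,(F_{j(i)}-F_{j})\in\tE(U_{j}).
\]
So $\db f=\db(f-F_{j})$ belongs to each $\tE(U_{j})$, and hence to $\tE(U)$. By admissibility there is $u\in\tE(U)$ with $\db u=\db f$. The function $F:=f-u$ has the required properties.
\end{proof}

\begin{lem}\label{lem:model}
Let $E$ be admissible, $U\subset\oC$ open and $\Omega=U\cap\oR$. Then the restriction of functions induces a bijection $\mathcal{G}(\Omega)\to\Oexp(U\setminus\oR,E)/\Oexp(U,E)$.
\end{lem}
\begin{proof}
Put $V:=U\cap(\Omega+\ii\R)$. For large $n$ the finite points of a given compact subset of $V$ lie in $T_{n}(U)$, and those of a compact subset of $V\setminus\oR$ lie in $S_{n}(U)$. Also, $S_{n}(U)$ is relatively compact in $\oC\setminus\oR$. So there are restriction maps
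\[
\tO(\oC\setminus\oR)\to\Oexp(U\setminus\oR,E)\to\tO(V\setminus\oR),\qquad \Oexp(U,E)\to\tO(V).
\]
We claim that for $f\in\Oexp(U\setminus\oR,E)$
\begin{equation}\label{eq:local}
f\in\Oexp(U,E)\iff f\in\tO(V).
\end{equation}
Let $f\in\tO(V)$. Then $f$ is holomorphic on $U=V\cup(U\setminus\oR)$. The compact set $\overline{T_{n}(U)}$ meets $\oR$ only in $\Omega$, by the definition of $T_{n}(U)$. Hence $\overline{T_{n}(U)}\cap\{|y|\leq1/m\}$ is a compact subset of $V$ for some $m\geq n$. The rest of $T_{n}(U)$ lies in $S_{m}(U)$. So $\e^{-|x|/n}f$ is bounded on $T_{n}(U)$, which proves \eqref{eq:local}.

As $\widehat{\Omega}=V\cup(\oC\setminus\oR)$, the map of the lemma is well defined and injective by \eqref{eq:local}. Given $f\in\Oexp(U\setminus\oR,E)$, Lemma \ref{lem:glue} for the single set $V$ yields $F\in\tO(\oC\setminus\oR)$ with $F-f\in\tO(V)$. By \eqref{eq:local} the map is therefore surjective.
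\end{proof}

These bijections commute with restrictions. So $bv(E)$ does not depend on the choice of the sets $U$, and it is isomorphic to $\mathcal{G}$ as a presheaf.

\begin{thm}\label{thm:main}
Let $E$ be locally complete and admissible.
\begin{enumerate}
\item[a)] $bv(E)$ is a sheaf on $\oR$.
\item[b)] $bv(E)$ is flabby.
\item[c)] For open $\Omega\subset\oR$ and compact $K\subset\Omega$, the sections in $bv(\Omega,E)$ with support in $K$ are canonically isomorphic to $L(\Ps(K),E)$.
\item[d)] The restrictions of $\mathcal{R}(E)$ are well defined, and $\mathcal{R}(E)$ is isomorphic to $bv(E)$. In particular, $\mathcal{R}(E)$ is a flabby sheaf.
\end{enumerate}
\end{thm}
\begin{proof}
We may work with $\mathcal{G}$ instead of $bv(E)$.

a) Let $\Omega=\bigcup_{j}\Omega_{j}$ with open $\Omega_{j}$. A function which lies in every $\tO(\widehat{\Omega}_{j})$ lies in $\tO(\widehat{\Omega})$, since $\tO$ is a sheaf. So a section which vanishes on every $\Omega_{j}$ is zero. Sections $[F_{j}]\in\mathcal{G}(\Omega_{j})$ which agree on the overlaps are glued by Lemma \ref{lem:glue} with $U_{j}=\widehat{\Omega}_{j}$.

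b) Quotient maps are surjective.

c) By a) a section with support in $K$ extends uniquely by zero, so we may take $\Omega=\oR$. A global section $[F]$ vanishes on $\oR\setminus K$ exactly if $F\in\tO(\oC\setminus K)$. Now apply Theorem \ref{thm:dual}.

d) By c) we identify $L_{K}$ with the global sections supported in $K$. Let $\Omega$ be open and $K\supset\Omega$ compact. The restriction $L_{K}\to\mathcal{G}(\Omega)$ has kernel $L_{K\setminus\Omega}$. It is surjective, because a section on $\Omega$ can be glued to the zero section on $\oR\setminus K$ by a) and then extended to $\oR$ by b). Thus
\begin{equation}\label{eq:quot}
L_{K}/L_{K\setminus\Omega}\cong\mathcal{G}(\Omega).
\end{equation}
For $K=\overline{\Omega}$ this reads $\mathcal{R}(\Omega,E)\cong\mathcal{G}(\Omega)$. By \eqref{eq:quot} for the pair $\overline{\Omega}\supset\Omega_{1}$, the condition on $T_{1}$ in Definition \ref{def:R} says that $T$ and $T_{1}$ give the same section on $\Omega_{1}$. So $[T_{1}]$ exists, is unique and corresponds to the restriction in $\mathcal{G}$.
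\end{proof}

Theorem \ref{thm:main} contains \cite[5.9 Theorem, 5.10 Corollary]{K}, where $E$ is strictly admissible and, for the statements on functionals, sequentially complete. We conclude with \cite[5.12 Theorem]{K}, to which we can add condition c$'$).

\begin{thm}\label{thm:PA}
For a complex ultrabornological PLS-space $E$ the following are equivalent.
\begin{enumerate}
\item[a)] Some open set $\varnothing\neq\Omega\subset\oR$ carries a flabby sheaf whose sections with support in $K$ are $L(\Ps(K),E)$ for every compact $K\subset\Omega$.
\item[b)] Assertion a) holds with $\Omega=\oR$.
\item[c)] $E$ is strictly admissible.
\item[c$'$)] $E$ is admissible.
\item[d)] $P(D)$ is surjective on $\mathcal{C}^{\infty}(U,E)$ for some (every) choice of $d\geq2$, an open set $\varnothing\neq U\subset\R^{d}$ and an elliptic operator $P(D)$.
\item[e)] $E$ has $(PA)$.
\end{enumerate}
\end{thm}
\begin{proof}
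Both forms of d) are equivalent to e) by Theorem \ref{thm:DL} a). Using d) for $\Delta$ on $\R^{8}$ and for $\db$ on the open subsets of $\C$, we get c) from Theorem \ref{thm:adm}. The implications c)$\Rightarrow$c$'$) and b)$\Rightarrow$a) are trivial, and c$'$)$\Rightarrow$b) is Theorem \ref{thm:main}.

Finally, assume a) and restrict the sheaf to the non-empty open set $\Omega\cap\R$. It stays flabby, and its sections with support in a compact set $K\subset\Omega\cap\R$ do not change. Since $\Ps(K)=\mathscr{A}(K)$ for these $K$, Theorem \ref{thm:DL} b) gives e).
\end{proof}

The construction no longer depends on whether admissible spaces are strictly admissible \cite[5.14 Problem (ii)]{K}, but we have not decided this for general $E$. Theorem \ref{thm:adm} suggests a question in the opposite direction.

\begin{prob}
Let $E$ be locally complete and let $\db$ be surjective on $\mathcal{C}^{\infty}(U,E)$ for every open $U\subset\C$. Is $E$ admissible?
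\end{prob}

\end{document}
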